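\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{Mullin's conjecture and maximum cliques in Peisert-type graphs of small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mullin conjectured that for every prime power $q\equiv 3\pmod 4$, the subfield $\F_q$ is the only maximum clique through $0$ and $1$ in the Peisert graph of order $q^2$. Asgarli and Yip proved this for $q=p^n$ with $p>8.2n^2$. We prove the conjecture in full. More generally, we consider Peisert-type graphs whose connection set meets at most half of the cyclotomic classes of order $d$. We show that all their maximum cliques are affine lines if $d\mid (p+1)$, and also if $q$ is large in terms of $d$, whatever the characteristic. Apart from one boundary case, we also replace the condition $p>4.1n^2/\eps^2$ in the main theorem of Asgarli and Yip by the condition that $q$ is large in terms of $\eps$.
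\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In what follows, $q=p^n$ is a power of an odd prime $p$, and $\F_q$ is the field of order $q$. For $d\mid(q^2-1)$, the \emph{cyclotomic classes of order $d$} are the cosets of the subgroup of index $d$ in $\F_{q^2}^*$.

Blokhuis \cite{Blo84}, answering a question of van Lint and MacWilliams \cite{vLM78}, showed that every maximum clique in the Paley graph of order $q^2$ is an affine image of $\F_q$. Asgarli and Yip \cite{AY22} asked how far this extends within the following family.

\begin{defn}[\cite{AY22}]
Let $S\subset\F_{q^2}^*$ be a union of at most $\frac{q+1}{2}$ cosets of $\F_q^*$, one of which is $\F_q^*$. The graph on $\F_{q^2}$ in which $x,y$ are adjacent when $x-y\in S$ is the \emph{Peisert-type graph} with connection set $S$. It has the \emph{strict-EKR property} if all its maximum cliques have the form $a\F_q+b$.
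\end{defn}

The strict-EKR property implies that $\F_q$ is the only maximum clique containing $0,1$. The family is named after the Peisert graph \cite{Pei01}, which for $q\equiv3\pmod 4$ is the case $S=\{g^j: j\equiv0,1 \pmod 4\}$, with $g$ a primitive root of $\F_{q^2}$.

A set of complex numbers is \emph{$\eps$-lower bounded} if every average of finitely many of its elements, with repetition allowed, has modulus at least $\eps$. The main theorem of Asgarli and Yip \cite[Theorem 1.3]{AY22} identifies $\F_q$ as the only maximum clique containing $0,1$ under two hypotheses: $\chi(S)$ is $\eps$-lower bounded for a nontrivial multiplicative character $\chi$, and $p>4.1n^2/\eps^2$. The second hypothesis fails for all large powers of any given prime. In particular, it leaves infinitely many cases of Mullin's conjecture \cite[Chapter 8]{Mul09} on Peisert graphs open. Our first result settles them all.

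\begin{thm}\label{thm:mullin}
For every prime power $q\equiv3\pmod4$, the Peisert graph of order $q^2$ has the strict-EKR property. In particular, $\F_q$ is its only maximum clique containing $0,1$.
\end{thm}

This is the case $d=4$ of part (a) of our second result, in which the classes may be chosen arbitrarily.

\begin{thm}\label{thm:classes}
For each $d\geq2$ there is a constant $q_0(d)$ with the following property. Let $d\mid(q+1)$, and let $X$ be a Peisert-type graph of order $q^2$ whose connection set meets at most $d/2$ cyclotomic classes of order $d$. Then $X$ has the strict-EKR property if
\begin{enumerate}
\item[(a)] $d\mid(p+1)$, or
\item[(b)] $q>q_0(d)$.
\end{enumerate}
\end{thm}

Our third result returns to the setting of \cite[Theorem 1.3]{AY22}. Here the order of the character may be as large as $q+1$.

\begin{thm}\label{thm:eps}
For each $\eps>0$ there is a constant $q_1(\eps)$ with the following property. Let $X$ be a Peisert-type graph of order $q^2$ with connection set $S$. Let $\chi$ be a multiplicative character of $\F_{q^2}$ of order $d\geq2$ such that $\chi(S)$ is $\eps$-lower bounded. Then $X$ has the strict-EKR property if
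\begin{enumerate}
\item[(a)] $p>9(2n-1)^2$, or
\item[(b)] $q>q_1(\eps)$, and $\chi(S)$ is not a set of exactly $\frac{d+1}{2}$ consecutive $d$-th roots of unity.
\end{enumerate}
\end{thm}

The case excluded in (b) can occur only when $d$ is odd and $d\leq\pi/(2\eps)$. It never occurs when $S$ is a union of cyclotomic classes of order $d$, because $|S|\leq (q^2-1)/2$.

Section~\ref{sect:background} compares these theorems with earlier work and describes what remains open. Section~\ref{sect:tools} collects our tools. Theorems~\ref{thm:mullin} and~\ref{thm:classes}(a) are proved in Section~\ref{sect:mullin}, and the other statements in Section~\ref{sect:large}.

\section{Background and overview of the paper}\label{sect:background}

\subsection{Earlier work}
Sziklai \cite{Szi99} extended Blokhuis' theorem to the case where $S$ is a single cyclotomic class of order $d\mid(q+1)$. Two recent papers go beyond \cite{AY22} for unions of classes.

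Yip \cite[Theorem 1.4]{Yip25} proved the strict-EKR property in every characteristic when $S$ consists of $k+1$ consecutive classes and $d\geq6k+2$. This condition excludes Peisert graphs, for which $d=4$ and $k=1$. Xiong and Yip \cite[Corollary 1.9]{XY26} allow any union of at most $d/2$ classes, but require $p\geq2(4n-1)^2d$. Theorem~\ref{thm:classes} removes this requirement for all $q$ when $d\mid(p+1)$, and for all but finitely many $q$ when $d$ is any fixed integer. The open status of Mullin's conjecture is noted in \cite[Section 1.5]{BGSY}.

Like \cite{XY26}, we start from the subspace structure of maximum cliques.

\begin{thm}[{\cite[Theorem 1.2]{AY22}}]\label{thm:subspace}
In a Peisert-type graph of order $q^2$, the maximum cliques have size $q$, and those containing $0$ are $\F_p$-subspaces of $\F_{q^2}$.
\end{thm}

\subsection{Consequences and limits of the main results}
For even $d\mid(q+1)$, Mullin's \emph{generalized Peisert graph} $GP^*(q^2,d)$ has as connection set the union of the classes of order $d$ containing $1,g,\dots,g^{d/2-1}$. The character with $\chi(g)=e^{2\pi i/d}$ maps this set into an open half-plane, so its image is $\eps$-lower bounded for some $\eps>0$. We obtain the following strengthening of \cite[Theorem 2.20]{AY22}.

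\begin{cor}
Let $d$ be an even divisor of $q+1$. Then $GP^*(q^2,d)$ has the strict-EKR property if $d\mid(p+1)$, or if $q>q_0(d)$, or if $p>9(2n-1)^2$.
\end{cor}

Some condition on $q$ is needed, since $GP^*(3^4,10)$ and $GP^*(5^4,26)$ fail to have the property \cite[Example 2.21]{AY22}. Moreover, $q_0(d)$ cannot be independent of $d$: for $d=q+1$, Theorem~\ref{thm:classes} concerns all Peisert-type graphs, and infinitely many of them fail \cite{GY24}. The following question asks for the strongest natural form of Theorem~\ref{thm:eps}, which we have not been able to prove.

\begin{ques}
Is there an absolute constant $q_2$ such that, for $q>q_2$, a Peisert-type graph has the strict-EKR property whenever $\chi(S)$ lies in an open half-plane bounded by a line through $0$, for some nontrivial character $\chi$?
\end{ques}

Two cases of it escape us when $p\leq9(2n-1)^2$. One is the odd case excluded in Theorem~\ref{thm:eps}(b). The other is the case where $\eps$ tends to $0$ quickly with $q$, as for $GP^*(q^2,q+1)$.

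\subsection{Outline of the proofs}
Let $V$ be a maximum clique containing $0$ which is not of the form $a\F_q$. In Section~\ref{sect:mullin} we exhibit a power sum of $V$ which is nonzero, but which must vanish if $V$ meets few classes. The argument is elementary. Power sums and base-$p$ digits are classical tools in this area; compare \cite{Blo84, Szi99}.

In Section~\ref{sect:large}, the method of \cite{AY22, XY26} disposes of cliques that are linear over a large subfield. For the other cliques we compare the character sums over $V$ and over its orthogonal complement. Their ratios are Gauss sums, and we find that certain digit sums must satisfy a linear relation. We then show that the relation fails for a random Galois conjugate of a suitable character. Gauss sums and Stickelberger's theorem were applied to maximum cliques in generalized Paley graphs by Yip \cite{Yip22}.

\section{Main tools}\label{sect:tools}

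\subsection{Directions determined by a subspace}
A \emph{line} is one of the $q+1$ sets $a\F_q$ with $a\in\F_{q^2}^*$. We call an $\F_p$-subspace $V\subset\F_{q^2}$ \emph{exceptional} if $|V|=q$, $V$ is not a line, and $V^*=V\setminus\{0\}$ meets at most $\frac{q+1}{2}$ lines. By Theorem~\ref{thm:subspace}, if a Peisert-type graph lacks the strict-EKR property, then there is an exceptional $V$ with $V^*\subset S$.

For exceptional $V$, let $\F_\rho$ be the largest subfield of $\F_q$ over which $V$ is a vector space. Thus $p\leq\rho<q$. The theorem on directions of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi \cite{BBBSS} and Ball \cite{Ball03}, in the form given in \cite[Theorem 3.2]{AY22}, yields the following.

\begin{thm}\label{thm:ball}
If $V$ is exceptional, then $V^*$ meets at least $q/\rho+1$ lines.
\end{thm}

Call a line $\ell$ \emph{simple} if $|V\cap\ell|=\rho$. Any other line meeting $V^*$ contains at least $\rho^2-1\geq2\rho$ of its points. Hence
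\begin{equation}\label{eq:simple}
\#\{\text{simple lines}\}\geq\frac q\rho-\frac{q}{2\rho}=\frac{q}{2\rho}.
\end{equation}

\subsection{Character sums}
\begin{thm}[Katz \cite{Katz}]\label{thm:katz}
If $\theta$ has degree $e$ over $\F_\rho$ and $\chi$ is a nontrivial multiplicative character of $\F_{\rho^e}$, then $\big|\sum_{a\in\F_\rho}\chi(\theta+a)\big|\leq(e-1)\sqrt\rho$.
\end{thm}

The next lemma is a variant of the arguments in \cite{AY22, XY26}.

\begin{lem}\label{lem:rho}
Let $V$ be exceptional and let $\chi$ be a multiplicative character of $\F_{q^2}$ of order $d\geq2$.
\begin{enumerate}
\item[(i)] If $|\chi(V^*)|\leq d/2$, then $\rho\leq4dn^2$.
\item[(ii)] If $\operatorname{Re}(e^{-i\phi}\chi(v))>0$ for some real $\phi$ and all $v\in V^*$, then $\rho\leq9(2n-1)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q=\rho^N$ and fix $v\in V^*$. The space $v^{-1}V$ is not $\F_q$, so at least $2q/3$ of its elements lie outside $\F_q$. Fewer than $q/2$ elements have degree less than $N$ over $\F_\rho$. Hence some $\theta\in v^{-1}V$ has degree $2N$. The set $Y=v(\theta+\F_\rho)$ lies in $V^*$, and Theorem~\ref{thm:katz} gives
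\[
\Big|\sum_{y\in Y}\chi^j(y)\Big|\leq(2n-1)\sqrt\rho\qquad(1\leq j<d).
\]

For (i), let $n_z$ be the number of $y\in Y$ with $\chi(y)=z$. By Cauchy--Schwarz and Parseval,
\[
\frac{2\rho^2}{d}\leq\sum_z n_z^2\leq\frac{\rho^2+(d-1)(2n-1)^2\rho}{d},
\]
and the bound follows.

For (ii), if $d=2$ then $\chi$ is constant on $Y$, so $\rho\leq(2n-1)^2$. If $d\geq3$, write $e^{-i\phi}\chi(y)=e^{i\phi_y}$. Since $\cos\phi_y\geq\cos^2\phi_y$, we have $\cos\phi_y-\frac12\cos2\phi_y\geq\frac12$. Summing over $Y$ gives $\frac32(2n-1)\sqrt\rho\geq\rho/2$.
\end{proof}

Put $Q=q^2-1$. Fix an embedding of $\overline\Q$ into $\overline{\Q}_p$, and let $\nu$ be the resulting valuation with $\nu(p)=1$. Let $\omega$ be the Teichm\"uller character of $\F_{q^2}^*$, which has order $Q$. Let $\psi(x)=e^{2\pi i\Tr(x)/p}$, where $\Tr$ is the trace from $\F_{q^2}$ to $\F_p$. We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\Z$, and set
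\[
G(k)=\sum_{x\in\F_{q^2}^*}\omega^{-k}(x)\psi(x),\qquad
\sigma(k)=\sum_{i=0}^{2n-1}\Big\{\frac{p^ik}{Q}\Big\}.
\]

\begin{thm}[Stickelberger; see {\cite[Section 11.2]{BEW}}]\label{thm:stick}
If $Q\nmid k$, then $\nu(G(k))=\sigma(k)$.
\end{thm}

\subsection{Normal approximation}
Random variables $X_0,\dots,X_{n-1}$ are \emph{$\Lambda$-dependent} if any two subfamilies whose index sets are at distance more than $\Lambda$ are independent. We use a special case of \cite[Theorem 2.6]{CS04}.

\begin{thm}[Chen--Shao]\label{thm:CS}
Let $X_0,\dots,X_{n-1}$ be $\Lambda$-dependent, where $\Lambda\geq1$, with $|X_i|\leq B$. Suppose $W=\sum_i X_i$ has variance $s^2>0$. Then the distribution function of $(W-\mathbb{E}W)/s$ differs from the standard normal one by at most $C\Lambda^2B^3n/s^3$, where $C$ is an absolute constant.
\end{thm}

\section{Proof of Mullin's conjecture}\label{sect:mullin}

In this section $n$ is odd, and $V$ is an $\F_p$-subspace of $\F_{q^2}$ of size $q$ which is not a line. In particular $n\geq3$. The polynomial with root set $V$ is additive and separable, so we may write
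\[
L(X)=\prod_{v\in V}(X-v)=X^q+\sum_{r=0}^{n-1}a_rX^{p^r},\qquad a_0\neq0.
\]
Let $R=\{r: 0<r<n,\ a_r\neq0\}$. If $R$ were empty, then $v^{q-1}$ would be constant on $V^*$ and $V$ would be a line. So $R\neq\emptyset$.

\begin{lem}\label{lem:parity}
The set $R$ contains both an even and an odd integer.
\end{lem}

\begin{proof}
Suppose not. Write $L=L_0+L_1$, where $L_0$ collects the terms $X^{p^r}$ with $r$ even and $L_1$ those with $r$ odd, including $X^q$. Then either $L_1=X^q$ or $L_0=a_0X$.

Choose $\tau\in\F_{p^2}^*$ with $\tau^p=-\tau$, so that $L(\tau v)=\tau(L_0(v)-L_1(v))$. If both $v$ and $\tau v$ lie in $V$, then $L_0(v)=L_1(v)=0$, and hence $v=0$. Therefore $\F_{q^2}=V\oplus\tau V$. It follows that an $\F_{p^2}$-linear map which fixes $V$ pointwise is the identity on $\F_{q^2}$.

Suppose $L_1=X^q$. Put $f=-L_0$, and let $\bar f$ be obtained by raising the coefficients of $f$ to the power $q$. For $v\in V$ we have $v^q=f(v)$, so $v=f(v)^q=\bar f(f(v))$. As $\bar f\circ f$ is $\F_{p^2}$-linear, the polynomial $\bar f(f(X))-X$ vanishes on $\F_{q^2}$. This is impossible, since its degree is $p^{2\max R}<q^2$.

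Suppose $L_0=a_0X$. Put $f=-L_1/a_0$. Then $f$ fixes $V$ pointwise and $f\circ f$ is $\F_{p^2}$-linear, so $f(f(X))-X$ vanishes on $\F_{q^2}$. The polynomial $f\circ f$ involves only terms $X^{p^s}$ with $2\min R\leq s\leq2n$, and the term with $s=2\min R$ does occur. Since $0<2\min R<2n$, this term survives in $f(f(X))-X$ after reduction modulo $X^{q^2}-X$. This is again a contradiction.
\end{proof}

For $k\geq 1$ let $P_k=\sum_{v\in V}v^k$. The following fact is standard.

\begin{lem}\label{lem:vanish}
If $k=\sum_ik_ip^i\geq1$ with integers $k_i\geq0$ and $\sum_ik_i<n(p-1)$, then $P_k=0$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_n$ be a basis of $V$. For $v=\sum_sx_sv_s$ with $x_s\in\F_p$, we have $v^k=\prod_i\big(\sum_sx_sv_s^{p^i}\big)^{k_i}$. Each monomial in this expansion contains some $x_s$ with exponent less than $p-1$, and therefore sums to zero over $\F_p^n$.
\end{proof}

\begin{prop}\label{prop:p+1}
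The set $V^*$ meets more than $\frac{p+1}{2}$ cyclotomic classes of order $p+1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:parity} we may choose an even $r_0\in R$ and an odd $r_1\in R$. Put
\[
h=\frac{p-1}{2},\qquad k=p^{n+1}-h-hp^{r_0}-p^{r_1},\qquad K=\frac{q^2-1}{p+1}.
\]

\emph{Step 1: $P_k\neq0$.} Expanding $\sum_{v\in V}(X-v)^{-1}=L'(X)/L(X)=a_0/L(X)$ in powers of $1/X$ gives
\[
P_k=a_0\sum_{u}\frac{(u_0+\dots+u_{n-1})!}{u_0!\cdots u_{n-1}!}\prod_{r=0}^{n-1}(-a_r)^{u_r}.
\]
Here $u$ runs over the tuples of non-negative integers with
\[
\sum_ru_r(q-p^r)=k-(q-1)=(p-1)q-w,\qquad w=(h-1)+hp^{r_0}+p^{r_1}.
\]
Note that $0<w<q$. Since $q-p^r\geq(p-1)q/p$ for all $r<n$, each such tuple has $\sum_ru_r\leq p-1$. Hence $\sum_ru_rp^r<q$, and reducing modulo $q$ gives $\sum_ru_rp^r=w$. So the $u_r$ are the base-$p$ digits of $w$. These digits add up to $p-1$, so they do give a solution. Thus
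\[
P_k=\frac{(p-1)!}{(h-1)!\,h!}\,a_0^ha_{r_0}^ha_{r_1}\neq0.
\]

\emph{Step 2: $P_{k+jK}=0$ for $1\leq j\leq\frac{p+1}{2}$.} We have $K=(p-1)(1+p^2+\dots+p^{2n-2})$ and $j(p-1)=(p-j)+(j-1)p$. So among the positions $0,\dots,2n-1$, the base-$p$ expansion of $jK$ has the digit $p-j$ at each even position and $j-1$ at each odd position. These digits add up to $n(p-1)$.

If $j\geq2$, then $p-j\geq h$ and $j-1\geq1$. Adding $k$ term by term therefore expresses $k+jK$ in powers of $p$ with non-negative coefficients. Their sum is $n(p-1)+1-2h-1=(n-1)(p-1)$.

If $j=1$, the digits are $p-1$ at even positions and $0$ at odd positions. Since $n+1$ is even and at most $2n-2$, the digit in position $n+1$ is $p-1$. We write
\[
k=p^{n+2}-(p-1)p^{n+1}-h-hp^{r_0}-p^{r_1+1}+(p-1)p^{r_1}
\]
and add this to $K$ term by term. The positions $0$, $r_0$, $r_1+1$ are even and less than $n$, and none loses more than $h+1\leq p-1$. So all coefficients are again non-negative, and their sum is $(n-1)(p-1)$.

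In both cases Lemma~\ref{lem:vanish} applies.

\emph{Step 3.} Suppose that $V^*$ meets $m\leq\frac{p+1}{2}$ classes. Then $v^K$ takes $m$ values on $V^*$. They are nonzero, and so are the roots of a polynomial $\sum_{j=0}^mc_jY^j$ with $c_0\neq0$. Multiplying $\sum_jc_jv^{jK}=0$ by $v^k$ and summing over $V^*$ gives $\sum_{j=0}^mc_jP_{k+jK}=0$. This contradicts Steps 1 and 2.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:classes}(a) and~\ref{thm:mullin}]
If $d=2$, then $X$ is a subgraph of the Paley graph with the same clique number, and Blokhuis' theorem \cite{Blo84} applies. If $d>2$, then $p\equiv p^n\equiv-1\pmod d$ forces $n$ to be odd. A union of at most $d/2$ classes of order $d$ is a union of at most $\frac{p+1}{2}$ classes of order $p+1$. By Proposition~\ref{prop:p+1}, there is no exceptional $V$ with $V^*\subset S$.

If $q\equiv3\pmod4$, then $4\mid(p+1)$, and the connection set of the Peisert graph consists of two classes of order $4$. This gives Theorem~\ref{thm:mullin}.
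\end{proof}

\section{Maximum cliques in large Peisert-type graphs}\label{sect:large}

In this section $n$ is arbitrary, $V$ is exceptional, and $d\geq2$ divides $q+1$. We put
\[
K=Q/d,\qquad T=\omega^K(V^*),\qquad \Phi_V(k)=\sum_{v\in V^*}\omega^k(v).
\]
Thus $T$ is a set of $d$-th roots of unity, with one element for each class of order $d$ met by $V^*$. If $\gcd(u,Q)=1$, then $\Phi_V(uk)$ is a Galois conjugate of $\Phi_V(k)$. Hence
\begin{equation}\label{eq:galois}
\Phi_V(k)\neq0\ \text{ and }\ \gcd(u,Q)=1\quad\Longrightarrow\quad\Phi_V(uk)\neq0.
\end{equation}

\subsection{Relations among digit sums}
\begin{prop}\label{prop:relations}
Let $k$ be an integer with $(q-1)\nmid k$ and $\Phi_V(k)\neq0$. For $j\in\Z/d\Z$ put $\sigma_j=\sigma(k+jK)$.
\begin{enumerate}
\item[(i)] If $|T|\leq d/2$, then $(\sigma_j)$ satisfies one equation from a list of at most $4^d$ equations that does not depend on $k$. Each has the form $\sum_j\lambda_j\sigma_j=c$, where the $\lambda_j\in\{0,\pm1\}$ are not all zero and $\sum_j\lambda_j=0$.
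\item[(ii)] If $T$ is contained in a set of $m\leq d$ consecutive powers of a primitive $d$-th root of unity, then at least $d-2m+2$ of the numbers $\sigma_j$ are equal.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\delta\in\F_{q^2}^*$ with $\delta^q=-\delta$. Let $V^\perp$ be the orthogonal complement of $V$ for the nondegenerate alternating form $\Tr(\delta xy^q)$. Every line $\ell$ is its own complement, so
\[
\dim(V^\perp\cap\ell)=2n-\dim(V+\ell)=\dim(V\cap\ell).
\]
(This is the usual duality of linear sets; see \cite{Pol10}.) Since $\omega^K$ is trivial on $\F_q^*$, it follows that $\omega^K(V^\perp\setminus\{0\})=T$.

The indicator function of $V$ is $q^{-1}\sum_{y\in V^\perp}\psi(\delta xy^q)$. Hence, whenever $Q\nmid k'$,
\[
\Phi_V(k')=q^{-1}G(-k')\,\omega^{-k'}(\delta)\,\Phi_{V^\perp}(-qk').
\]
We apply this with $k'=k+jK$, which is not divisible by $q-1$. Note that $-qK\equiv K\pmod Q$ and $\sigma(-k')=2n-\sigma(k')$. Put $A_j=\Phi_V(k+jK)$ and $B_j=\Phi_{V^\perp}(-qk+jK)$. By Theorem~\ref{thm:stick},
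\begin{equation}\label{eq:AB}
A_j=\gamma_jB_j,\qquad\text{where }\nu(\gamma_j)=n-\sigma_j.
\end{equation}
Grouping terms according to the value of $\omega^K$, we have
\[
A_j=\sum_{z\in T}\alpha_zz^j,\qquad B_j=\sum_{z\in T}\beta_zz^j,
\]
with $\alpha_z,\beta_z$ independent of $j$. Since $A_0\neq0$, neither $(\alpha_z)$ nor $(\beta_z)$ is the zero vector.

(i) Let $m=|T|$ and $I=\{0,\dots,2m-1\}$. The equations \eqref{eq:AB} with $j\in I$ form a square homogeneous linear system in $(\alpha_z)$ and $(\beta_z)$, so its determinant vanishes. For an $m$-subset $J\subset I$, put
\[
D_J=\det(z^j)_{z\in T,\,j\in J}\cdot\det(z^j)_{z\in T,\,j\in I\setminus J}.
\]
Laplace expansion gives $\sum_J\pm D_J\prod_{j\in J}\gamma_j=0$. The term with $J=\{0,\dots,m-1\}$ is nonzero, by Vandermonde's formula. Hence two nonzero terms have the same valuation. That is, for some $J\neq J'$ with $D_JD_{J'}\neq0$,
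\[
\sum_{j\in J}\sigma_j-\sum_{j\in J'}\sigma_j=\nu(D_J)-\nu(D_{J'}).
\]
There are at most $4^{2m}\leq4^d$ such equations, and they do not depend on $k$.

(ii) Adding zero coefficients, we may let $z$ range over all the $m$ consecutive powers. For any $m$ distinct residues $j$ modulo $d$, the determinant of $(z^j)$ is a root of unity times a Vandermonde determinant in distinct $d$-th roots of unity. It has valuation $0$, because $p\nmid d$.

Put $a=\min_z\nu(\alpha_z)$ and $b=\min_z\nu(\beta_z)$. Then $\nu(A_j)\geq a$ for all $j$, and by the previous paragraph the inequality is strict for at most $m-1$ values of $j$. The same holds for $B_j$ and $b$. So for at least $d-2(m-1)$ values of $j$ we have both $\nu(A_j)=a$ and $\nu(B_j)=b$. For these, \eqref{eq:AB} gives $\sigma_j=n+b-a$.
\end{proof}

\subsection{A nonzero character sum}
\begin{lem}\label{lem:k0}
There is an integer $k_0\equiv\rho-1\pmod{q-1}$ with $\Phi_V(k_0)\neq0$. If $\sqrt q>8d\rho$, then $k_0$ can be chosen so that also $(q+1)\nmid dk_0$.
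\end{lem}

\begin{proof}
For $x\in\F_{q^2}^*$ define
\[
H(x)=\sum_{a\in\F_q^*,\ ax\in V}\omega(a)^{\rho-1}.
\]
The sum $\sum_xH(x)\omega^k(x)$ equals $(q-1)\Phi_V(k)$ if $k\equiv\rho-1\pmod{q-1}$, and equals $0$ otherwise. If $x$ lies on a simple line $\ell$, then $V\cap\ell=ax\F_\rho$ for some $a\in\F_q^*$, and $H(x)=(\rho-1)\omega(a)^{\rho-1}$. So for such $x$,
\begin{equation}\label{eq:H}
H(x)=\rho-1\iff x\in V.
\end{equation}
Simple lines exist by \eqref{eq:simple}, so $H\neq0$. This proves the first assertion.

Suppose that every $k_0$ as in the first assertion is a multiple of $(q+1)/d$. By Fourier inversion, $H$ is then invariant under the subgroup $U$ of order $(q+1)/d$ in $\F_{q^2}^*$. Since $U\cap\F_q^*\subset\{\pm1\}$, this group has at most $2d$ orbits on lines. By \eqref{eq:simple}, one orbit contains at least $q/(4d\rho)$ simple lines. Choose $v\in V^*$ on one of them. Each of these lines contains a point of $vU$, and this point lies in $V$ by \eqref{eq:H}. Hence $Y=V\cap vU$ has at least $q/(4d\rho)$ elements.

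All $y\in Y$ have the same norm $y^{q+1}=c$. For $e\in V^*$, if both $y$ and $y-e$ lie in $Y$, then $(y-e)(c/y-e^q)=c$. This equation has at most two solutions $y$. Hence $|Y|(|Y|-1)\leq2(q-1)$, which gives $|Y|\leq2\sqrt q$. Therefore $\sqrt q\leq8d\rho$.
\end{proof}

\subsection{Digit sums of a random conjugate}
In this subsection we assume that $n$ is large and $\rho\leq n^3$. Fix an integer $k_1$ with $\gcd(k_1,q-1)=\rho-1$. Choose $t$ uniformly at random modulo $q-1$, and put
\[
u_t=1+(q+1)t,\qquad \sigma_j(t)=\sigma(u_tk_1+jK).
\]
The number $u_t$ is odd, coprime to $q+1$, and congruent to $1+2t$ modulo $q-1$. Since $q\leq n^{3n}$, the standard lower bound for Euler's function gives
\begin{equation}\label{eq:unit}
\Pr\big(\gcd(u_t,Q)=1\big)\geq\frac{\varphi(q-1)}{q-1}\gg\frac1{\log\log q}\gg\frac1{\log n}.
\end{equation}
For $j,j'\in\Z/d\Z$ and $0\leq i<n$, define
\[
\Delta_i(j,j')=\min\bigg(\Big\|p^i\,\frac{j-j'}{d}\Big\|,\ \Big\|p^i\Big(\frac{j+j'}{d}-\frac{k_1}{q+1}\Big)\Big\|\bigg).
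\]

\begin{prop}\label{prop:anti}
Let $A\geq2$ and $\eta>0$. Let $\lambda_j\in\{0,\pm1\}$, for $j\in\Z/d\Z$, satisfy $\sum_j\lambda_j=0$ and have nonempty support $J$ with $|J|\leq A$. Suppose that
\[
\sum_{i=0}^{n-1}\ \min_{j,j'\in J,\ j\neq j'}\Delta_i(j,j')\geq\eta n.
\]
Then for every real $c$,
\[
\Pr\Big(\sum_j\lambda_j\sigma_j(t)=c\Big)\ll_{A,\eta}\frac{(\log n)^2}{\sqrt n}.
\]
\end{prop}

\begin{proof}
Put
\[
b=\frac{k_1}{2(q-1)}+\frac{tk_1}{q-1},\qquad c_j=\frac jd-\frac{k_1}{2(q+1)}.
\]
Modulo $1$ we have $(u_tk_1+jK)/Q\equiv b+c_j$ and $q(u_tk_1+jK)/Q\equiv b-c_j$. Therefore $\sum_j\lambda_j\sigma_j(t)=Z(b)$, where
\[
Z(x)=\sum_{i=0}^{n-1}f_i(p^ix),\qquad f_i(x)=\sum_j\lambda_j\big(\{x+p^ic_j\}+\{x-p^ic_j\}\big).
\]
Since $\sum_j\lambda_j=0$, each $f_i$ is a step function on $\R/\Z$ with mean zero. It has at most $2A$ jumps, and $|f_i|\leq2A$.

\emph{Step 1: the variance.} For almost all $x\in(0,\frac12)$ we have $\{x+y\}+\{x-y\}=2x+\mathbf 1_{x<\|y\|}$. So on this interval $f_i(x)=\sum_j\lambda_j\mathbf 1_{x<\|p^ic_j\|}$ almost everywhere. In particular, $|f_i|=1$ between the two largest of the numbers $\|p^ic_j\|$ with $j\in J$. The identity
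\[
\big|\,\|y\|-\|y'\|\,\big|=\min\big(\|y-y'\|,\|y+y'\|\big)
\]
shows that the length of this range is $\Delta_i(j,j')$ for some distinct $j,j'\in J$. Hence $\sum_i\int_0^1f_i^2\geq\eta n$.

The Fourier series of the fractional part gives
\[
f_i(p^ix)=-\frac2\pi\sum_{h\geq1}\frac{C(p^ih)}{h}\sin(2\pi p^ihx),\qquad C(l)=\sum_j\lambda_j\cos(2\pi lc_j).
\]
The coefficient of $\sin(2\pi lx)$ is thus a non-negative multiple of $-C(l)$ for every $i$. So the functions $f_i(p^ix)$ have pairwise non-negative inner products, and
\begin{equation}\label{eq:var}
\int_0^1Z(x)^2\,dx\geq\sum_i\int_0^1f_i^2\geq\eta n.
\end{equation}

\emph{Step 2: truncation.} Modulo $1$, the number $b$ is uniform on a coset of $\frac1M\Z/\Z$, where $M=\frac{q-1}{\rho-1}\geq q/n^3$. Let $x$ be the sum of $b$ and an independent uniform element of $[0,1/M)$. Then $x$ is uniform on $\R/\Z$, so its base-$p$ digits are independent.

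Let $\Lambda=\lceil6\log n/\log p\rceil$, so that $p^\Lambda\geq n^6$ and $\Lambda\ll\log n$. Let $x_i$ be $\{p^ix\}$ truncated to $\Lambda$ digits, and put $X_i=f_i(x_i)$ and $W=\sum_iX_i$. The $X_i$ are $\Lambda$-dependent.

We have $\|x_i-p^ix\|\leq n^{-6}$ for all $i$, and $\|p^ib-p^ix\|\leq p^i/M\leq n^{-3}$ for $i\leq n-\Lambda$. The point $p^ix$ is within $n^{-3}$ of a jump of $f_i$ with probability at most $4An^{-3}$. Outside this event, $X_i=f_i(p^ix)$, and if $i\leq n-\Lambda$ then also $X_i=f_i(p^ib)$.

This has two consequences. First, the $L^2$ norm of $W-Z(x)$ is $O_A(n^{-1/2})$, so by \eqref{eq:var} the variance of $W$ is at least $\eta n/2$ for large $n$. Second, $|W-Z(b)|\leq4A\Lambda$ with probability $1-O_A(n^{-2})$. Theorem~\ref{thm:CS} now gives
\[
\Pr(Z(b)=c)\leq\Pr\big(|W-c|\leq4A\Lambda\big)+O_A(n^{-2})\ll_{A,\eta}\frac{\Lambda+\Lambda^2}{\sqrt n}.\qedhere
\]
\end{proof}

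\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:classes}(b)]
Fix $d$. Suppose that $X$ lacks the strict-EKR property, and take an exceptional $V$ with $V^*\subset S$. Then $|T|\leq d/2$, and $p\leq\rho\leq4dn^2$ by Lemma~\ref{lem:rho}(i). It therefore suffices to bound $n$ in terms of $d$. Assume that $n$ is large, so that $\rho\leq n^3$ and $\sqrt q>8d\rho$.

Take $k_0$ from Lemma~\ref{lem:k0} such that $\xi=dk_0/(q+1)$ is not an integer. Let $e\geq2$ be the order of $\xi$ in $\R/\Z$. As $u$ runs over the units modulo $Q$, the average of $\cos(2\pi u\xi)$ is a normalized Ramanujan sum, equal to $\mu(e)/\varphi(e)\leq\frac12$. Since $1-\cos(2\pi y)\leq\pi^2\|y\|$, the average of $\|u\xi\|$ is at least $1/(2\pi^2)>1/20$. The same is true of $\|p^iu\xi\|$ for each $i$. So there is a unit $u$ with
\[
\sum_{i=0}^{n-1}\|p^iu\xi\|\geq\frac n{20}.
\]

Put $k_1=uk_0$. Then $\gcd(k_1,q-1)=\rho-1$. For $j\neq j'$ we have $\|p^i(j-j')/d\|\geq1/d$. Using also $\|y\|\geq\|dy\|/d$, we get $\Delta_i(j,j')\geq\|p^iu\xi\|/d$. Hence Proposition~\ref{prop:anti} applies, with $A=d$ and $\eta=1/(20d)$, to every equation in Proposition~\ref{prop:relations}(i).

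Whenever $u_t$ is coprime to $Q$, we have $(q-1)\nmid u_tk_1$, and $\Phi_V(u_tk_1)\neq0$ by \eqref{eq:galois}. In that case $(\sigma_j(t))$ satisfies one of these at most $4^d$ equations. By \eqref{eq:unit},
\[
\frac1{\log n}\ll_d\frac{(\log n)^2}{\sqrt n},
\]
which bounds $n$ in terms of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
The convex hull of $\chi(S)$ is at distance at least $\eps$ from $0$. So there is a real $\phi$ with $\operatorname{Re}(e^{-i\phi}z)\geq\eps$ for all $z\in\chi(S)$. The group $\chi(\F_q^*)$ lies in this half-plane and is therefore trivial, so $d\mid(q+1)$. Moreover, $\chi(S)$ lies in an arc of length $2\arccos\eps\leq\pi-2\eps$. Thus it is contained in a set of $m$ consecutive $d$-th roots of unity, where
\begin{equation}\label{eq:m}
d-2m+2\geq\kappa d,\qquad\kappa=2\eps/\pi.
\end{equation}

Suppose that $X$ lacks the strict-EKR property, and take an exceptional $V$ with $V^*\subset S$. By Lemma~\ref{lem:rho}(ii), $p\leq\rho\leq9(2n-1)^2$. This proves (a). It also shows that for (b) it suffices to bound either $q$ or $n$ in terms of $\eps$.

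Suppose first that $d<32/\kappa^2$. By \eqref{eq:m} we have $m\leq\frac{d+1}{2}$, so the hypothesis in (b) gives $|\chi(S)|\leq d/2$. Then $q\leq q_0(d)$ by Theorem~\ref{thm:classes}(b), and only finitely many $d$ are involved.

Now let $d\geq32/\kappa^2$, and assume that $n$ is large, so that $\rho\leq n^3$. Let $k_1$ be the integer $k_0$ given by the first assertion of Lemma~\ref{lem:k0}. Put $\eta_0=\kappa^2/64$.

For a uniformly chosen pair $(j,j')\in(\Z/d\Z)^2$ and each $i$, both $p^i(j-j')$ and $p^i(j+j')$ are uniform modulo $d$. So the proportion of pairs with $\Delta_i(j,j')<\eta_0$ is at most $2(2\eta_0+1/d)\leq\kappa^2/8$. Call a pair \emph{good} if $\Delta_i(j,j')\geq\eta_0$ for at least $n/2$ values of $i$. By Markov's inequality, at most $\kappa^2d^2/4$ pairs are not good.

Let $E(t)$ be the number of good pairs with $\sigma_j(t)=\sigma_{j'}(t)$. A good pair has $j\neq j'$. So Proposition~\ref{prop:anti}, with $A=2$ and $\eta=\eta_0/2$, gives
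\[
\mathbb E\,E(t)\ll_\eps d^2\,\frac{(\log n)^2}{\sqrt n}.
\]

On the other hand, $\omega^K$ is a power of $\chi$ with exponent coprime to $d$. So $T$ lies in a set of $m$ consecutive powers of a primitive $d$-th root of unity. Suppose $u_t$ is coprime to $Q$. Then \eqref{eq:galois}, \eqref{eq:m} and Proposition~\ref{prop:relations}(ii) show that at least $\kappa d$ of the numbers $\sigma_j(t)$ are equal, and so $E(t)\geq\frac34\kappa^2d^2$. By \eqref{eq:unit},
\[
\mathbb E\,E(t)\gg_\eps\frac{d^2}{\log n}.
\]
Comparing the two estimates bounds $n$ in terms of $\eps$.
\end{proof}

\end{document}
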